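\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ba}{\mathscr B_\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\title[A monotone energy for Baouendi-Grushin operators]{A monotone energy for Baouendi-Grushin operators with applications to quantitative uniqueness and strong unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bourgain-Kenig type bound on the vanishing order which Banerjee, Garofalo and Manna obtained for the Baouendi-Grushin operators. The bound comes from comparing the values of one monotone energy at two radii, with no Carleman estimate, frequency function, three-ball inequality or iteration. The identity behind the monotonicity also yields the two linear Carleman estimates of these authors, and their strong unique continuation theorem for sublinear equations.
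\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

The subject of this note is the order of vanishing of solutions to
\begin{equation}\label{eq}
-\Ba u=Vu,\qquad \Ba=\Delta_z+|z|^{2\gamma}\Delta_t,\qquad \gamma>0,
\end{equation}
where $z\in\R^m$ and $t\in\R^k$. The Baouendi-Grushin operator $\Ba$ loses ellipticity on $\{z=0\}$, and we work at the origin, which lies on this set. The potential is assumed to satisfy
\begin{equation}\label{V}
|V|\le K\psi .
\end{equation}
The angle function $\psi$, the gauge $\rho$, its balls $B_r$ and the remaining notation are recalled in Section \ref{pre}.

For the Laplacian, Bourgain and Kenig \cite{BK} bounded the vanishing order by $C(1+\|V\|_\infty^{2/3})$, using a Carleman estimate of the type found in \cite{EV}. Meshkov's example \cite{Me} shows that the power $2/3$ cannot be lowered for complex potentials. Unique continuation for $\Ba$ goes back to the frequency function of Garofalo \cite{G}, see also \cite{GV}. The Bourgain-Kenig bound for \eqref{eq} is due to Banerjee, Garofalo and Manna \cite[Theorem 1.3]{BGM}. They prove a Carleman estimate, localise it to obtain an inequality on three balls, optimise the parameter as in \cite{Bk}, and iterate as in \cite{BG}. The same route is taken in \cite{BM} for variable coefficients. In the Euclidean case Davey \cite{Da} has found a proof without Carleman estimates. It differentiates a weighted frequency quotient, and from its almost monotonicity derives a three-ball inequality, which in turn gives the vanishing order.

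Our main purpose is to give a more direct proof, which is that of Theorem \ref{main} below. Since the identity it rests on also gives the other three theorems in the introduction of \cite{BGM}, we state all four, numbered as they are there. The first two are Carleman estimates. They are by-products here, and are not used in proving the last two.

\begin{thrm}\label{C1}
Let $\ve>0$, $\alpha\ge0$, $R>0$, and let $u\in S^{2,2}_0(B_R)$ have compact support in $B_R\setminus\{0\}$. With $C$ depending only on $\ve$, one has
\[
\alpha^2\int\rho^{-2\alpha-4+\ve}u^2\psi+\int\rho^{-2\alpha-2+\ve}|Xu|^2\le CR^\ve\int\rho^{-2\alpha}(\Ba u)^2\psi^{-1}.
\]
\end{thrm}

\begin{thrm}\label{C2}
Let $\ve,a\in(0,1)$, $R\le2^{-1/\ve}$ and $u\in S_0^{2,2}(B_R\setminus B_{aR})$. If \eqref{V} holds and $\alpha>(2K/\ve)^{2/3}$, then, with $C$ depending only on $\ve$ and $a$,
\[
\int\big(\alpha^3\rho^\ve+\alpha^2\big)\rho^{-2\alpha-4}e^{2\alpha\rho^\ve}u^2\psi\le C\int\rho^{-2\alpha}e^{2\alpha\rho^\ve}(\Ba u+Vu)^2\psi^{-1}.
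\]
\end{thrm}

We come to the main result. Throughout the paper we write $M(r)=\int_{B_r}u^2\psi$.

\begin{thrm}\label{main}
Let $u\in S^{2,2}(B_R)$ solve \eqref{eq}, with $V$ as in \eqref{V}. Fix any $R_0\in(0,R]$, suppose that $M_0=M(R_0/4)>0$, and set $\Theta=M(R_0)/M_0$. Then for $0<r\le R_0/2$,
\begin{equation}\label{L2}
M(r)\ge M_0\left(\frac r{R_0}\right)^{36Q\left(1+(KR_0^2)^{2/3}+\log\Theta\right)}.
\end{equation}
In particular, if $|u|\le K_0$ and $R_0\le1$, then for the same $r$
\begin{equation}\label{Linf}
\|u\|_{L^\infty(B_r)}\ge C_1\left(\frac r{R_0}\right)^{C_2(K^{2/3}+1)},
\end{equation}
where $C_1=(M_0/|B_1|)^{1/2}$ and $C_2=18Q\big(1+\log(K_0^2|B_1|/M_0)\big)$.
\end{thrm}

The choice $R_0=\min\{1,R/2\}$ in \eqref{Linf} gives \cite[Theorem 1.3]{BGM}. The condition $M_0>0$ is implicit there. It holds for every bounded solution $u\not\equiv0$, by Theorem \ref{sub} below with $f=0$ and a rescaling.

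The idea of the proof is as follows. We divide $u$ by $h=(\rho e^{-\rho/2})^\alpha$ and form an energy of $u/h$ in which radial and tangential derivatives carry opposite signs. This energy is non-increasing in the radius as soon as $\alpha^3\ge K^2$. It is positive at unit scale once $\alpha$ is also large compared with $1+K^{1/2}+\log\Theta$. It therefore stays bounded below at all smaller scales, which says that $u$ cannot decay faster than $h$.

Energies of this kind are classical. They are the basis of the lower bounds of Kato \cite{Ka} and Agmon \cite{Ag} for eigenfunctions at infinity. In \cite{CV,Dat}, and in \cite{Sh} for bounded potentials, they serve to prove semiclassical Carleman estimates. The geometric identities we need are from \cite{G}. The Rellich computation, with its multiplier, and the convexified weight are essentially those of \cite{BGM}, where the weight is modelled on \cite{EV,BK}. What we add is the observation that, if the flux term of that computation is retained, it is monotone on solutions and gives \eqref{L2} at once. We do not treat the variable coefficients allowed in \cite{BM,Da}.

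The last result concerns the equation
\begin{equation}\label{subeq}
-\Ba u=f(x,u)\psi+Vu,\qquad x=(z,t).
\end{equation}
With $F(x,s)=\int_0^sf(x,\sigma)\,d\sigma$, we assume that for some $\kappa>0$ and $0<q<2$,
\begin{equation}\label{f}
|f|\le\kappa,\qquad 0\le sf\le qF,\qquad|\nabla_xf|\le K|f|,\qquad|\nabla_xF|\le KF,
\end{equation}
whenever $x\in B_1$ and $|s|<1$. These conditions include the nonlinearities of \cite{BGM}.

\begin{thrm}\label{sub}
Assume \eqref{V} and \eqref{f}, and let $u\in S^{2,2}(B_1)$ solve \eqref{subeq}, with $|u|\le1$. If $M(r)=O(r^\ell)$ as $r\to0$ for every $\ell>0$, then $u\equiv0$ in $B_1$.
\end{thrm}

For uniformly elliptic operators see \cite{SW,Ru}, and also \cite{ST}, where the tool is a Weiss type functional with a large homogeneity parameter, a relative of the energy used here. The proof in \cite{BGM} appeals to \cite{SW,Ru} to spread the zero set to all of $B_1$. Ours reaches the whole ball in one step.

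The note is arranged as follows. Section \ref{pre} contains the notation and the basic identity, and Section \ref{S:carl} the proofs of Theorems \ref{C1} and \ref{C2}. Theorem \ref{main} is proved in Section \ref{S:qu}, which depends only on Section \ref{pre}. Theorem \ref{sub} is proved in Section \ref{S:sub}.

\section{Notations and preliminary results}\label{pre}

Let $X=(\nabla_z,|z|^\gamma\nabla_t)$, so that $\Ba=\sum X_i^2$. The space $S^{2,2}(\Omega)$ is the closure of the smooth functions in the norm given by the $L^2(\Omega)$ norms of $u$, $X_iu$ and $X_iX_ju$. Its subspace $S_0^{2,2}(\Omega)$ is the closure of those with compact support. We set
\[
\rho=\big(|z|^{2\gamma+2}+(\gamma+1)^2|t|^2\big)^{\frac1{2\gamma+2}},\qquad\psi=\frac{|z|^{2\gamma}}{\rho^{2\gamma}}\le1,\qquad B_r=\{\rho<r\}.
\]
Note that $\rho$ is $C^2$ away from the origin. The dilations $\delta_\la(z,t)=(\la z,\la^{\gamma+1}t)$ are generated by
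\[
Z=z\cdot\nabla_z+(\gamma+1)\,t\cdot\nabla_t,\qquad \operatorname{div}Z=Q=m+(\gamma+1)k>2.
\]
By homogeneity,
\begin{equation}\label{hom}
Z\rho=\rho,\qquad Z\psi=0,\qquad X_iZ=ZX_i+X_i.
\end{equation}
Since $\nabla\rho=\rho^{-2\gamma-1}(|z|^{2\gamma}z,(\gamma+1)t)$, we also have
\begin{equation}\label{rad}
\langle X\rho,Xv\rangle=\frac\psi\rho Zv,\qquad|X\rho|^2=\psi,\qquad\psi(Zv)^2\le\rho^2|Xv|^2,
\end{equation}
the last by the Cauchy-Schwarz inequality.

We identify a function $\eta$ of one variable with the radial function $\eta(\rho)$, so that $Z\eta=\rho\eta'$. Integrals are taken with respect to $dzdt$, unless we display the measure $d\mu=\rho^{-Q}dzdt$. The latter is invariant under dilations. Hence
\begin{equation}\label{ibp}
\int Zg\,d\mu=0
\end{equation}
if $g$ has compact support away from the origin, is absolutely continuous along almost every orbit of the dilations, and $g,Zg\in L^1$.

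We shall need the usual Caccioppoli inequality. If $u\in S^{2,2}(B_R)$ and $\phi$ is Lipschitz and vanishes on $\partial B_R$, an integration by parts gives
\begin{equation}\label{cac0}
\int|X(\phi u)|^2=\int u^2|X\phi|^2-\int\phi^2u\,\Ba u.
\end{equation}
For $0<r<s\le R$, the choice $\phi=\min\{1,(s-\rho)_+/(s-r)\}$ leads to
\begin{equation}\label{cac}
\int_{B_r}|Xu|^2\le\frac{M(s)}{(s-r)^2}+\int_{B_s}|u\,\Ba u|.
\end{equation}

We now introduce the energy. Given a smooth positive function $h$ on $(0,\infty)$, let
\[
v=\frac uh,\qquad b=\frac{Zh}h,\qquad\omega=b(b+Q-2)+Zb,
\]
and define
\begin{equation}\label{E1}
E=h^2\big[2\psi(Zv)^2-\rho^2|Xv|^2+\omega\psi v^2\big].
\end{equation}
We have $hZv=Zu-bu$ and $h\rho Xv=\rho Xu-buX\rho$. Expanding the square with the help of \eqref{rad}, we find
\begin{equation}\label{E2}
E=\psi(Zu-bu)^2+\omega\psi u^2-\big[\rho^2|Xu|^2-\psi(Zu)^2\big].
\end{equation}
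The expression in brackets lies between $0$ and $\rho^2|Xu|^2$.

\begin{lemma}\label{key}
Let $u\in S^{2,2}(B_R)$ and $\psi^{-1/2}\Ba u\in L^2(B_R)$. For every $\eta\in C_0^\infty(0,R)$,
\begin{equation}\label{id}
\int Z\eta\,\frac E{h^2}\,d\mu=\int\eta\Big\{2(2b+Q-2)\psi(Zv)^2-(Z\omega)\psi v^2-\frac{2\rho^2}hZv\,\Ba u\Big\}d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth. By \eqref{rad} and \eqref{hom}, $\Ba h=\operatorname{div}(bh\psi\rho^{-2}Z)=\omega h\psi\rho^{-2}$. Therefore
\begin{equation}\label{conj}
\frac{\rho^2}h\Ba u=\rho^2\Ba v+2b\psi Zv+\omega\psi v.
\end{equation}
We multiply by $2\eta Zv$ and integrate against $\mu$. By \eqref{hom}, $2\rho^2\langle XZv,Xv\rangle=Z(\rho^2|Xv|^2)$. Using this, \eqref{rad} and \eqref{ibp}, the first term on the right of \eqref{conj} contributes
\begin{align*}
2\int\eta\rho^{2-Q}Zv\,\Ba v&=-2\int Zv\,\langle X(\eta\rho^{2-Q}),Xv\rangle-\int\eta\,Z(\rho^2|Xv|^2)\,d\mu\\
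&=-2\int\big(Z\eta-(Q-2)\eta\big)\psi(Zv)^2\,d\mu+\int Z\eta\,\rho^2|Xv|^2\,d\mu.
\end{align*}
The second contributes $4\int\eta b\psi(Zv)^2d\mu$, and the third
\[
\int\eta\omega\psi Z(v^2)\,d\mu=-\int(\omega Z\eta+\eta Z\omega)\psi v^2\,d\mu.
\]
Adding the three and recalling \eqref{E1}, we obtain \eqref{id}. By density, \eqref{id} persists when $u$ is in the ordinary Sobolev space $W^{2,2}$ near the support of $\eta(\rho)$.

In the general case, let $u_j$ be mollifications of $u$ in the variable $t$ alone. Locally $\Delta_tu_j\in L^2$, so $\Delta_zu_j=\Ba u_j-|z|^{2\gamma}\Delta_tu_j\in L^2$. Thus $u_j\in W^{2,2}_{loc}$, and $u_j$ satisfies \eqref{id}. The mollification commutes with $X$ and with $|z|^{-\gamma}\Ba$, and $\psi$ is comparable to $|z|^{2\gamma}$ near the support of $\eta(\rho)$. Consequently $u_j$, $Xu_j$, $\psi^{-1/2}\Ba u_j$ and, by \eqref{rad}, $\psi^{1/2}Zu_j$ converge in $L^2$ on that support to the corresponding expressions in $u$. We can thus pass to the limit in \eqref{id}.
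\end{proof}

\section{Proof of Theorems \ref{C1} and \ref{C2}}\label{S:carl}

In both theorems we may assume that the right-hand side is finite, and we extend $u$ by zero. Take $h=\rho^{\alpha+2-Q/2}e^{-\la\rho^\ve}$, with $\la=0$ or $\la=\alpha$. Then
\[
c:=2b+Q-2=2\alpha+2-2\la\ve\rho^\ve,\qquad-Z\omega=\la\ve^2\rho^\ve(c+\ve).
\]
Write $\|g\|^2=\int g^2\psi\,d\mu$ and $J=\int\rho^{-2\alpha}e^{2\la\rho^\ve}(\Ba u)^2\psi^{-1}$, and note that
\[
\|\rho^{\sigma/2}v\|^2=\int\rho^{-2\alpha-4+\sigma}e^{2\la\rho^\ve}u^2\psi .
\]
We apply Lemma \ref{key} in $B_{2R}$, with $\eta=1$ near the support of $u$. The left-hand side of \eqref{id} vanishes, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{carl}
\int\big[2c(Zv)^2+\la\ve^2\rho^\ve(c+\ve)v^2\big]\psi\,d\mu\le2\|Zv\|J^{1/2}.
\end{equation}
For $\sigma>0$, \eqref{ibp} with $g=\rho^\sigma v^2\psi$ reads $\sigma\|\rho^{\sigma/2}v\|^2=-2\int\rho^\sigma vZv\,\psi\,d\mu$. This implies the Hardy inequality
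\begin{equation}\label{hardy}
\|\rho^{\sigma/2}v\|^2\le4\sigma^{-2}R^\sigma\|Zv\|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C1}]
Let $\la=0$. By \eqref{carl}, $2(\alpha+1)\|Zv\|\le J^{1/2}$, and so by \eqref{hardy}
\[
(\alpha+1)^2\|\rho^{\ve/2}v\|^2\le\ve^{-2}R^\ve J.
\]
This bounds the first term. For the second, use \eqref{cac0} with $\phi=\rho^{-\alpha-1+\ve/2}$ on the support of $u$:
\[
\int\phi^2|Xu|^2\le4\int u^2|X\phi|^2+2\int\phi^2|u\,\Ba u|\le\big((2\alpha+2-\ve)^2+1\big)\|\rho^{\ve/2}v\|^2+R^\ve J.
\]
The two inequalities together prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C2}]
Let $\la=\alpha$. Since $\rho^\ve\le1/2$ on the support of $u$, we have $c\ge\alpha$ there. From \eqref{carl} and $2\|Zv\|J^{1/2}\le\alpha\|Zv\|^2+J/\alpha$ we get
\[
\alpha^2\|Zv\|^2+\alpha^3\ve^2\|\rho^{\ve/2}v\|^2\le J\le2J_V+2K^2\|\rho^{\ve/2}v\|^2,
\]
where $J_V$ is $J$ with $\Ba u+Vu$ in place of $\Ba u$. As $\alpha^3\ve^2\ge4K^2$, the last term is absorbed by half of the second term on the left. It remains to note that $\|v\|^2\le(aR)^{-1}\|\rho^{1/2}v\|^2\le4a^{-1}\|Zv\|^2$, by \eqref{hardy}.
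\end{proof}

\section{Quantitative uniqueness}\label{S:qu}

From now on we work in $B_1$, with
\[
h=\big(\rho e^{-\rho/2}\big)^\alpha,\qquad\alpha\ge2Q .
\]
Then $b=\alpha(1-\rho/2)$, $\omega=b(b+Q-2)-\alpha\rho/2$ and $-Z\omega=(2b+Q-1)\alpha\rho/2$. Hence in $B_1$
\begin{equation}\label{wt}
\frac\alpha2\le b\le\alpha,\qquad\frac{\alpha^2}8\le\omega\le2\alpha^2,\qquad-Z\omega\ge\frac{\alpha^2\rho}2.
\end{equation}
By \eqref{E2} and \eqref{rad}, it follows that
\begin{equation}\label{Ebd}
\frac{\alpha^2}8u^2\psi-\rho^2|Xu|^2\le E\le4\alpha^2u^2\psi+2\rho^2|Xu|^2.
\end{equation}
The monotonicity result concerns the quantities
\[
I(r)=\int_{B_r}E,\qquad\nu(r)=\int_0^rh(s)^2s^{Q-1}ds.
\]

\begin{prop}\label{mono}
Let $u\in S^{2,2}(B_1)$ solve \eqref{eq}, with $V$ as in \eqref{V}. If $\alpha\ge\max\{2Q,K^{2/3}\}$, then $I/\nu$ is non-increasing on $(0,1]$. In particular, if $I(s)\ge0$, then
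\begin{equation}\label{growth}
I(r)\ge(r/s)^{2\alpha+Q}I(s),\qquad0<r\le s\le1.
\end{equation}
\end{prop}

\begin{proof}
Since $|\Ba u|\le K\psi h|v|$, Lemma \ref{key} applies. By \eqref{wt}, the expression in braces in \eqref{id} is at least $\psi$ times
\begin{equation}\label{amgm}
2\alpha(Zv)^2+\frac{\alpha^2\rho}2v^2-2K\rho^2|vZv|\ge2\big(\alpha^{3/2}\rho^{1/2}-K\rho^2\big)|vZv|\ge0.
\end{equation}
The function $I$ is absolutely continuous, because $E\in L^1(B_1)$. So for $0\le\eta\in C_0^\infty(0,1)$,
\begin{equation}\label{weak}
\int_0^1\eta'(r)\frac{I'(r)}{\nu'(r)}\,dr=\int Z\eta\,\frac E{h^2}\,d\mu\ge0.
\end{equation}
This means that $I'/\nu'$ agrees a.e.\ with a non-increasing function. Its average over $(0,r)$ with respect to $d\nu$ is $I(r)/\nu(r)$, which is therefore non-increasing as well. Finally, $r^{-2\alpha-Q}\nu(r)=\int_0^1\sigma^{2\alpha+Q-1}e^{-\alpha r\sigma}d\sigma$ decreases with $r$, and \eqref{growth} follows.
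\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $u$ by $u\circ\delta_{R_0}$, and $K$ by $KR_0^2$, we may assume that $R_0=1$. Let $n$ be the integer with $\log\Theta<n\le1+\log\Theta$, and put
\[
A=n+K^{2/3},\qquad\alpha=6QA.
\]
Note that $A\ge1$, $K\le A^2$ and $\alpha\ge12A$.

We first find a large ball on which $I$ is positive. Divide $[1/4,1]$ into $n$ intervals of equal length. On one of them, say $[s,s']$, we have $M(s')\le\Theta^{1/n}M(s)\le3M(s)$. Since $(s'-s)^{-2}\le2n^2$, \eqref{cac} gives
\[
\int_{B_s}|Xu|^2\le3(2n^2+K)M(s)\le9A^2M(s)\le\frac{\alpha^2}{16}M(s).
\]
By the first inequality in \eqref{Ebd}, we infer that $I(s)\ge\alpha^2M(s)/16\ge\alpha^2M_0/16$.

Now let $0<r\le1/2$, so that $r/2\le s$. The second inequality in \eqref{Ebd} and \eqref{cac} give
\[
I(r/2)\le4\alpha^2M(r)+\frac{r^2}2\Big(\frac4{r^2}+K\Big)M(r)\le5\alpha^2M(r).
\]
Inserting these two bounds in \eqref{growth}, we conclude that
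\[
M(r)\ge\frac1{80}\Big(\frac r2\Big)^{2\alpha+Q}M_0\ge r^{6\alpha}M_0.
\]
In the last step we used $r/2\ge r^2$, $2Q\le\alpha$ and $r^\alpha\le2^{-12}<1/80$. This proves \eqref{L2}.

Returning to a general $R_0\le1$, we have $M(r)\le|B_1|\,\|u\|_{L^\infty(B_r)}^2$ and $1\le\Theta\le K_0^2|B_1|/M_0$. Thus \eqref{Linf} follows from \eqref{L2} by taking square roots.
\end{proof}

\section{Strong unique continuation for sublinear equations}\label{S:sub}

To handle \eqref{subeq} it is enough to add the potential energy to $E$. As in \cite{Ru,BGM}, the condition $q<2$ gives the new terms a favourable sign.

We begin with two remarks on regularity. Off $\{z=0\}$ the operator is elliptic with smooth coefficients, so $u\in W^{2,2}_{loc}$ there and $\Ba u=0$ a.e.\ on $\{|u|=1\}$. We may therefore redefine $V=0$ on this set and $f(\cdot,\pm1)=0$. Then \eqref{f} holds for $|s|\le1$, $\Ba u$ is bounded, and $u$ is $C^1$ off $\{z=0\}$. Next, $F$ is Lipschitz, and the vector $Z$ has Euclidean length at most $2$ in $B_1$. Along every orbit of the dilations off $\{z=0\}$ the chain rule thus gives, almost everywhere,\footnote{No continuity of $f$ in $s$ is needed. Between two points $x_1,x_2$ of an orbit, the increment of $F(x,u(x))$ equals $\int f(x_1,u)\,du+F(x_2,u(x_2))-F(x_1,u(x_2))$. Since $f$ is Lipschitz in $x$, uniformly in $s$, replacing $f(x_1,u)$ by $f(x,u)$ in the integral costs $O(|x_2-x_1|^2)$. Now let $x_2\to x_1$ at a Lebesgue point of $f(x,u)Zu$.}
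\begin{equation}\label{chain}
Z[F(x,u)]\le f(x,u)Zu+2KF(x,u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sub}]
Suppose that $u\not\equiv0$, so that $M(1)>0$. We keep the notation of Section \ref{S:qu}, and fix $\alpha\ge\max\{2Q,K^{2/3}\}$ so large that
\[
(2-q)\frac\alpha2\ge2+2K,\qquad\frac{\alpha^2}8M(1)>\int_{B_1}|Xu|^2.
\]
Below, $f$ and $F$ are evaluated at $(x,u(x))$. By \eqref{chain}, \eqref{wt} and $uf\le qF$,
\[
Z\Big(\frac{\rho^2}{h^2}F\Big)\le\frac{\rho^2}{h^2}\big[fZu+(2+2K-2b)F\big]\le\frac{\rho^2}{h^2}\big[fZu-qbF\big]\le\frac{\rho^2}hfZv.
\]
We substitute \eqref{subeq} in \eqref{id}. The terms that do not contain $f$ are non-negative by \eqref{amgm}. For $0\le\eta\in C_0^\infty(0,1)$, the last inequality and \eqref{ibp} then give
\[
\int Z\eta\,\frac E{h^2}\,d\mu\ge2\int\eta\psi\frac{\rho^2}hfZv\,d\mu\ge2\int\eta\psi Z\Big(\frac{\rho^2}{h^2}F\Big)d\mu=-2\int Z\eta\,\frac{\rho^2\psi F}{h^2}\,d\mu.
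\]
In other words, \eqref{weak} holds with $E$ replaced by $\tilde E=E+2\rho^2\psi F$, and $I$ by $\tilde I(r)=\int_{B_r}\tilde E$. Moreover $\tilde I(1)>0$, by \eqref{Ebd}, $F\ge0$ and the choice of $\alpha$. The argument following \eqref{weak} shows that
\[
\tilde I(r)\ge r^{2\alpha+Q}\tilde I(1),\qquad0<r\le1.
\]
On the other hand, $u^2\le|u|$, $F\le\kappa|u|$ and $|u\,\Ba u|\le(K+\kappa)|u|\psi$. So \eqref{Ebd} and \eqref{cac} yield
\[
\tilde I(r/2)\le C\int_{B_r}|u|\psi\le C'M(r)^{1/2},
\]
with constants independent of $r$. Hence $M(r)\ge c\,r^{4\alpha+2Q}$ for some $c>0$ and all $r\in(0,1]$. This contradicts the hypothesis, and the proof is complete.
\end{proof}

\end{document}
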